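\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\sfY}{\mathsf Y}
\newcommand{\wt}{\widetilde}

\begin{document}
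\title[Multivariate Askey-Wilson polynomials from one generating series]
{Multivariate Askey-Wilson polynomials as matrix elements:\\ a proof from one generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt realized the Gasper--Rahman polynomials as matrix elements between two eigenbases in a tensor product of representations of $\U_q(\su(1,1))$, and deduced their orthogonality and bispectrality. We give a short proof of these results, based on the generating series of the Al-Salam--Chihara polynomials. Pairing with a discrete eigenfunction amounts to evaluating a generating series at finitely many points, and this yields both the matrix elements and their norms. The difference operators come from expanding a quadratic polynomial in an orthogonal basis.
\end{abstract}
\maketitle

\section{Introduction}

This note contains a short proof of the main result of Groenevelt's paper \cite{G}. That result says that the multivariate Askey-Wilson polynomials are matrix elements between two eigenbases in a representation of $\U_q(\su(1,1))$, and that this accounts for their orthogonality and for two families of difference equations.

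We work in base $q^2$ and write $(a)_n=(a;q^2)_n$. The Askey-Wilson polynomials \cite{AW} are
\begin{equation}\label{eq:AW}
p_m(x;a,b,c,d)=\frac{(ab,ac,ad)_m}{a^m}\sum_{l=0}^m
\frac{(q^{-2m},abcdq^{2m-2},ax^{\pm1})_l}{(q^2,ab,ac,ad)_l}\,q^{2l}.
\end{equation}
Gasper and Rahman \cite{GR05} found that the products
\begin{equation}\label{eq:GR}
P_N(\bm;\bx;\bal)=\prod_{j=1}^N p_{m_j}\Big(x_j;\al_jq^{2M_{j-1}},\frac{\al_j}{\al_0^2}q^{2M_{j-1}},
\frac{\al_{j+1}}{\al_j}x_{j+1},\frac{\al_{j+1}}{\al_j}x_{j+1}^{-1}\Big),
\end{equation}
with $M_j=m_1+\dots+m_j$ and $x_{N+1}=\al_{N+2}$, are orthogonal on a torus. Iliev \cite{Il} proved that they are bispectral. He shows that certain explicit difference operators in $\bx$ are triangular and symmetric, and he passes to operators in $\bm$ by iterating Sears' transformation and continuing analytically.

The algebraic interpretation uses the twisted primitive elements of Koornwinder \cite{K}, and for $N=1$ it is due to Rosengren \cite{R}. For general $N$ it consists of \cite[Theorems 6.2, 6.3, 6.5, 6.6]{G}, which are Theorems \ref{thm:ident}--\ref{thm:y} below. In \cite{G} the difference operators are assembled from iterated contiguous relations. The matrix elements are then recognized by comparing recurrence relations, with separate arguments for the initial value and for convergence. Orthogonality relies on the solution of the moment problem for the $q^{-1}$-Al-Salam--Chihara polynomials. The coproduct method has since been carried over to non-polynomial settings \cite{G2,GL}, and contiguous relations also underlie the treatment of the $q$-Racah case in \cite{CFGR}.

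We replace these steps by two elementary lemmas. Lemma \ref{lem:shift} gives all the required contiguous relations at once, from an orthogonal expansion in the three-dimensional space of quadratic polynomials. Lemma \ref{lem:points} writes the pairing with a discrete eigenfunction as a finite sum of point evaluations. Applied to one generating series this sum is \eqref{eq:AW}. Applied to another it has at most one nonzero term, which gives orthogonality and norms, and it also gives completeness. Finally, we prove the difference equations coefficientwise in a parameter $u$, so that no asymptotic analysis is needed. The only $q$-series results we quote are the three classical formulas \eqref{eq:sums} and \eqref{eq:int}.

Several ingredients are not new. From \cite{G} we keep the setting, the relation \eqref{eq:interp} (a form of Lemma 4.3 there), the symmetry $q\leftrightarrow q^{-1}$, and the passage from one to $N$ tensor factors. The product eigenfunctions go back to Koelink and Van der Jeugt \cite{KvdJ}. Their realization by generating series is in \cite{VJ}; see also \cite{BVZ}. The expansion in Lemma \ref{lem:points} is the known little $q$-Jacobi form of the $q^{-1}$-Al-Salam--Chihara polynomials. Cohl and Groenevelt \cite[\S4]{CG} insert it into a generating function to evaluate a Poisson kernel, and a related device appears in \cite{NV}. Viewing $6j$-type coefficients as connection coefficients between bases of factorized polynomials, and as scalar products, is an idea of Rosengren \cite{R2,R3}. Our contribution is to show that these two devices suffice for the whole result. Everything taken from these papers is proved below.

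Section \ref{sec:Uq} fixes the algebra and its representations. Section \ref{sec:uni} contains the two lemmas, Section \ref{sec:multi} passes to tensor products, and Section \ref{sec:main} proves the four theorems.

\subsection{Notations and conventions}
As in \cite{G}, let $0<q<1$, $k_1,\dots,k_N>0$, $s,u\in\T$, and $t\in\R$ with $|t|\ge q^{-1}$. Here $\T$ is the unit circle, and $\N=\{0,1,\dots\}$. Section \ref{sec:Uq} and Subsections \ref{ss:ASC}, \ref{ss:shift}, \ref{ss:eig}, \ref{ss:rep} are purely algebraic. They hold for every $q>0$, $q\ne1$, and all nonzero complex $s,t,u$. We put
\[
\mu_x=\frac{x+x^{-1}}{q^{-1}-q},\qquad [a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad
\kappa_j=k_1+\dots+k_j,\qquad |\bn|=n_1+\dots+n_N.
\]
Inside a $q$-shifted factorial, commas and signs $\pm$ denote products. We denote by $F_0$ the finitely supported functions on $\N^N$, and by $\mathcal P$ the polynomials in $x_j+x_j^{-1}$ (or $y_j+y_j^{-1}$), $1\le j\le N$.

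We use the $q$-binomial and $q$-Chu--Vandermonde sums \cite[(II.3), (II.6)]{GR},
\begin{equation}\label{eq:sums}
\sum_{n\ge0}\frac{(a)_n}{(q^2)_n}z^n=\frac{(az)_\infty}{(z)_\infty}\quad(|z|<1),\qquad
\sum_{l=0}^m\frac{(q^{-2m},b)_l}{(q^2,c)_l}q^{2l}=b^m\frac{(c/b)_m}{(c)_m},
\end{equation}
and the Askey-Wilson integral \cite[(6.1.1)]{GR}: for $|a|,|b|,|c|,|d|<1$,
\begin{equation}\label{eq:int}
\frac1{4\pi i}\int_\T\frac{(x^{\pm2})_\infty}{(ax^{\pm1},bx^{\pm1},cx^{\pm1},dx^{\pm1})_\infty}\frac{dx}x
=\frac{(abcd)_\infty}{(q^2,ab,ac,ad,bc,bd,cd)_\infty}.
\end{equation}
The integral is needed only for the classical Al-Salam--Chihara orthogonality, which \cite{G} also takes as known.

\section{The algebra $\U_q$ and its representations}\label{sec:Uq}

The algebra $\U_q$ has generators $K^{\pm1},E,F$ and relations
\[
KE=qEK,\qquad KF=q^{-1}FK,\qquad EF-FE=\frac{K^2-K^{-2}}{q-q^{-1}}.
\]
Its coproduct is given by $\Delta K=K\otimes K$ and $\Delta X=K\otimes X+X\otimes K^{-1}$ for $X=E,F$.

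\subsection{Twisted primitive elements}
Put
\[
Z_u=uq^{\frac12}EK-u^{-1}q^{-\frac12}FK,\qquad
\wt Z_u=K^{-1}Z_uK^{-1}=uq^{-\frac12}EK^{-1}-u^{-1}q^{\frac12}FK^{-1},
\]
and $Z=Z_1$. The twisted primitive elements are
\[
Y_{s,u}=Z_u+\mu_s(K^2-1),\qquad \wt Y_{t,u}=\wt Z_u-\mu_t(K^{-2}-1).
\]
The number $\gamma_u=(qu-q^{-1}u^{-1})/(q^2-q^{-2})$ satisfies $q^{\eps}\gamma_u+q^{-\eps}\gamma_{1/u}=u^{\eps}$ for $\eps=\pm1$. Since $ZK^{-2}=\wt Z_q$ and $K^{-2}Z=\wt Z_{1/q}$, it follows that
\begin{equation}\label{eq:interp}
\wt Z_u=\gamma_u\,ZK^{-2}+\gamma_{1/u}\,K^{-2}Z.
\end{equation}
We write $\sigma=\gamma_u+\gamma_{1/u}=(u+u^{-1})/(q+q^{-1})$.

For an interval $I=[i,j]$ in $\{1,\dots,N\}$, let $X^I\in\U_q^{\otimes N}$ be the iterated coproduct of $X$ placed in the factors $i,\dots,j$, and let $X_l=X^{[l,l]}$. The map $X\mapsto X^I$ is an algebra homomorphism. Define
\[
\sfY^{(j)}_{s,u}=Y_{s,u}^{[N-j+1,N]},\qquad \wt\sfY^{(j)}_{t,u}=\wt Y_{t,u}^{[1,j]},\qquad j=1,\dots,N.
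\]
From $\Delta Z_u=Z_u\otimes1+K^2\otimes Z_u$ we get
\begin{equation}\label{eq:ZI}
Z^{[i,j]}=\sum_{l=i}^jK_i^2\cdots K_{l-1}^2Z_l.
\end{equation}
Similarly $\Delta Y_{s,u}=Y_{s,u}\otimes1+K^2\otimes Y_{s,u}$, which commutes with $1\otimes Y_{s,u}$. By coassociativity the $\sfY^{(j)}_{s,u}$ therefore commute with each other. So do the $\wt\sfY^{(j)}_{t,u}$, because $\Delta\wt Y_{t,u}=\wt Y_{t,u}\otimes K^{-2}+1\otimes\wt Y_{t,u}$.

\subsection{Representations}
For $k>0$ the representation $\pi_k$ acts on functions on $\N$ by
\[
Kf(n)=q^{k/2+n}f(n),\qquad Ef(n)=[k+n-1]f(n-1),\qquad Ff(n)=-[n+1]f(n+1),
\]
where $f(-1)=0$. We use the bilinear pairing
\[
\langle f,g\rangle=\sum_n\om_k(n)f(n)g(n),\qquad
\om_k(n)=q^{n(k-1)}\frac{(q^2)_n}{(q^{2k})_n}=\prod_{i=0}^{n-1}\frac{[i+1]}{[k+i]},
\]
and $H_k$ is the Hilbert space with inner product $\langle f,\bar g\rangle$. The transpose of $E$ is $-F$, so $K$ and $Z$ are symmetric.

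On $\N^N$ we use $\pi=\pi_{k_1}\otimes\dots\otimes\pi_{k_N}$, the weight $\om(\bn)=\prod_j\om_{k_j}(n_j)$, and the corresponding pairing and Hilbert space $H$. By \eqref{eq:ZI}, $K^I$ and $Z^I$ are symmetric, provided that one argument of the pairing lies in $F_0$. Let $D_u$ be multiplication by $u^{|\bn|}$. Then
\begin{equation}\label{eq:Du}
K^ID_u=D_uK^I,\qquad Z_u^ID_u=D_uZ^I.
\end{equation}

By \emph{reflection} we mean replacing $q$ by $q^{-1}$ and reversing the order of the tensor factors, together with the $k_j$. In each factor this preserves $E$, $F$ and $\om_k$, and it inverts $K$. Hence it preserves the formula for $\Delta$. It also changes the sign of $\mu_x$. So reflection interchanges the operators $\sfY^{(j)}_{s,u}$ and $\wt\sfY^{(j)}_{s,u}$.

\section{Univariate eigenfunctions and their generating series}\label{sec:uni}

In this section $N=1$ and $k=k_1$.

\subsection{Al-Salam--Chihara polynomials}\label{ss:ASC}
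Define $v_{x,s}$ and $\wt v_{y,t}$ by
\[
Y_{s,1}v_{x,s}=(\mu_x-\mu_s)v_{x,s},\qquad \wt Y_{t,1}\wt v_{y,t}=(\mu_t-\mu_y)\wt v_{y,t},\qquad v_{x,s}(0)=\wt v_{y,t}(0)=1.
\]
These three-term recurrences have unique solutions, so these are the functions of \cite[\S3]{G}. Reflection interchanges $v_{x,s}$ and $\wt v_{x,s}$. The first equation reads
\begin{equation}\label{eq:Zv}
Zv_{x,s}=(\mu_x-\mu_sK^2)v_{x,s}.
\end{equation}
The second reads $ZK^{-1}\wt v_{y,t}=(\mu_t-\mu_yK^2)K^{-1}\wt v_{y,t}$, and therefore
\begin{equation}\label{eq:swap}
\wt v_{y,t}(n)=q^nv_{t,y}(n).
\end{equation}
In terms of $g(n)=q^{n(k-1)/2}v_{x,s}(n)$, equation \eqref{eq:Zv} is the Al-Salam--Chihara recurrence
\begin{equation}\label{eq:rec}
(1-q^{2n+2})g(n+1)+(1-q^{2k+2n-2})g(n-1)=\big(x+x^{-1}-q^{k+2n}(s+s^{-1})\big)g(n).
\end{equation}
Thus $v_{x,s}(n)$ is a polynomial in $x+x^{-1}$ and $s+s^{-1}$ with real coefficients. It has degree $n$ in $x+x^{-1}$, with a nonzero constant as leading coefficient.

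To a function $f$ on $\N$ we attach the series $\hat f(z)=\sum_nq^{n(k-1)/2}f(n)z^n$, and we put $G_{x,s}=\hat v_{x,s}$. Multiplying \eqref{eq:rec} by $z^{n+1}$ and summing gives
\[
(1-xz)(1-z/x)\,G_{x,s}(z)=(1-q^ksz)(1-q^kz/s)\,G_{x,s}(q^2z).
\]
Together with $G_{x,s}(0)=1$ this determines the series:
\begin{equation}\label{eq:G}
G_{x,s}(z)=\frac{\phi(s,q^kz)}{\phi(x,z)},\qquad \phi(x,z)=(xz,z/x)_\infty.
\end{equation}
For $q>1$ we read $(z)_\infty$ as the formal power series with constant term $1$ that satisfies $(z)_\infty=(1-z)(q^2z)_\infty$.

\subsection{Shifting $x$ and $s$}\label{ss:shift}
For $\nu\in\{-1,0,1\}$ let $\psi_\nu(x;z)=\phi(x,z)/\phi(q^{2\nu}x,q^2z)$. These are quadratic polynomials in $z$:
\[
\psi_0(x;z)=(1-xz)(1-z/x),\qquad \psi_\eps(x;z)=(1-x^\eps z)(1-q^2x^\eps z)\quad(\eps=\pm1).
\]
On polynomials $f=f_0+f_1z+f_2z^2$ consider the symmetric bilinear form
\[
\{f,g\}=f_0g_0-\frac{f_1g_1}{1+q^2}+\frac{f_2g_2}{q^2}.
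\]
It is chosen so that $\{\psi_\eps(x;z),g\}=g(x^\eps)$. Both $\psi_0(x;z)$ and $\psi_{-\eps}(x;z)$ vanish at $z=x^\eps$, so the three $\psi_\nu$ are mutually orthogonal. Moreover
\[
\{\psi_\eps,\psi_\eps\}=(1-x^{2\eps})(1-q^2x^{2\eps}),\qquad
\{\psi_0,\psi_0\}=\frac{(1-q^2x^2)(1-q^2/x^2)}{q^2(1+q^2)}.
\]
Hence they form an orthogonal basis when $x^2\notin\{1,q^2,q^{-2}\}$. For such $x$ define
\[
W_k(\nu,\nu';x,s)=q^{-k}\,\frac{\{\psi_\nu(x;z),\psi_{\nu'}(s;q^kz)\}}{\{\psi_\nu(x;z),\psi_\nu(x;z)\}}.
\]

\begin{lemma}\label{lem:shift}
For each $\nu'\in\{-1,0,1\}$,
\[
\sum_{\nu=-1}^1W_k(\nu,\nu';x,s)\,v_{q^{2\nu}x,\,q^{2\nu'}s}=K^{-2}v_{x,s}.
\]
\end{lemma}
\begin{proof}
Expansion in the orthogonal basis gives $\sum_\nu W_k(\nu,\nu';x,s)\psi_\nu(x;z)=q^{-k}\psi_{\nu'}(s;q^kz)$. Multiply this by $G_{x,s}(z)/\psi_{\nu'}(s;q^kz)$. By \eqref{eq:G} and the definition of $\psi_\nu$, the result is
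\[
\sum_\nu W_k(\nu,\nu';x,s)\,G_{q^{2\nu}x,\,q^{2\nu'}s}(q^2z)=q^{-k}G_{x,s}(z).
\]
Now compare coefficients of $z^n$.
\end{proof}

Explicitly, for $\eps=\pm1$,
\begin{equation}\label{eq:W}
\begin{gathered}
W_k(\eps,\nu';x,s)=\frac{q^{-k}\psi_{\nu'}(s;q^kx^\eps)}{(1-x^{2\eps})(1-q^2x^{2\eps})},\qquad
W_k(0,\eps;x,s)=\frac{q^{2-k}(1+q^2)\psi_0(x;q^ks^\eps)}{(1-q^2x^2)(1-q^2/x^2)},\\
W_k(0,0;x,s)=\frac{(1+q^2)(q^{2-k}+q^k)-q^2(x+x^{-1})(s+s^{-1})}{(1-q^2x^2)(1-q^2/x^2)}.
\end{gathered}
\end{equation}
These are the coefficients $A,B,C,D$ of \cite[Lemmas 3.5 and 5.9]{G}.

\subsection{Point evaluations}
For $0\le l\le m$ put
\[
h_{m,l}=(-1)^mt^{2m}q^{-m(m+1)}\frac{(q^2/t^2)_m}{(q^{2k})_m}\cdot
\frac{(q^{-2m},q^{2k+2m}/t^2)_l}{(q^2,q^2/t^2)_l}\,q^{2l}.
\]
Then $h_{m,m}=t^{2m}q^{-2m^2}(q^{2k+2m}/t^2)_m/(q^{2k})_m\neq0$, and $\sum_lh_{m,l}=1$ by the second sum in \eqref{eq:sums}.

\begin{lemma}\label{lem:points}
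Let $y=tq^{-k-2m}$ with $m\in\N$, and suppose that $\hat f$ converges absolutely at $q/t$. Then the sum defining $\langle\wt v_{y,t},f\rangle$ converges absolutely, and
\[
\langle\wt v_{y,t},f\rangle=\sum_{l=0}^mh_{m,l}\,\hat f(q^{2l+1}/t).
\]
\end{lemma}
\begin{proof}
Write $\om_k(n)\wt v_{y,t}(n)=q^{n(k-1)/2}q^nh(n)$ and $z_l=q^{2l}/t$. It suffices to show that $h(n)=\sum_lh_{m,l}z_l^n$. Both sides equal $1$ at $n=0$. By \eqref{eq:swap} and \eqref{eq:rec}, $h$ is then determined by
\[
(1-q^{2k+2n})h(n+1)+(1-q^{2n})h(n-1)-\big(t+t^{-1}-q^{k+2n}(y+y^{-1})\big)h(n)=0,\qquad n\ge0.
\]
For the sequence $z_l^n$ in place of $h(n)$, the left-hand side equals
\[
z_l^{n-1}(1-q^{2l})(1-q^{2l}/t^2)-z_{l+1}^{n-1}q^2(1-q^{2l-2m})(1-q^{2k+2m+2l}/t^2).
\]
Multiply by $h_{m,l}$ and sum over $l$. The sum telescopes by the definition of $h_{m,l}$, and both end terms vanish.
\end{proof}

For $y=tq^{-k-2m}$ we define the weights
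\[
w_{k,s}(x)=\frac{(q^2,q^{2k},x^{\pm2})_\infty}{(q^ks^{\pm1}x^{\pm1})_\infty},\qquad
\wt w_{k,t}(y)=\frac{q^{2m^2}}{t^{2m}}\,\frac{(q^{2k})_m\,(q^{2m+2}/t^2)_\infty}{(q^2,q^{2k+2m}/t^2)_m\,(q^{2k+4m+2}/t^2)_\infty}.
\]
After cancelling common factors, these are the weights of \cite[\S3]{G}.

\begin{proposition}\label{prop:uni}\leavevmode
\begin{enumerate}[(i)]
\item Let $y=tq^{-k-2m}$, and let $x,s,u$ be nonzero complex numbers with $|qu/t|<\min(|x|,|x|^{-1})$. Then, with absolute convergence,
\[
\langle D_u\wt v_{y,t},v_{x,s}\rangle=\frac{(-ut)^mq^{-m^2}}{(q^{2k})_m}\,
\frac{\phi(s,qu/y)}{\phi(x,qu/t)}\;p_m\Big(x;\frac{qu}t,\frac q{ut},q^ks,\frac{q^k}s\Big).
\]
\item The functions $\wt v_{y,t}$, $y\in tq^{-k-2\N}$, form an orthogonal basis of $H_k$ with squared norms $1/\wt w_{k,t}(y)$.
\item For $s\in\T$ we have
$\displaystyle\frac1{4\pi i}\int_\T v_{x,s}(n)v_{x,s}(n')w_{k,s}(x)\frac{dx}x=\frac{\delta_{n,n'}}{\om_k(n)}$.
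\end{enumerate}
\end{proposition}
\begin{proof}
(i) Put $c=qu/t$ and $d=q/(ut)$, so that $cd=q^2/t^2$. By continuity we may take $s$ generic. Lemma \ref{lem:points} with $f=D_uv_{x,s}$ and \eqref{eq:G} show that the pairing equals
\[
\sum_{l=0}^mh_{m,l}G_{x,s}(cq^{2l})
=h_{m,0}\,G_{x,s}(c)\sum_{l=0}^m\frac{(q^{-2m},q^{2k}cdq^{2m-2},cx^{\pm1})_l}{(q^2,cd,q^kcs^{\pm1})_l}\,q^{2l}.
\]
By \eqref{eq:AW} the last sum is $c^mp_m(x;c,d,q^ks,q^k/s)/(cd,q^kcs^{\pm1})_m$. Since $q^{k+2m}c=qu/y$, this is the stated formula.

(ii) Let $y=tq^{-k-2m}$ and $y'=tq^{-k-2m'}$ with $m\le m'$. By \eqref{eq:swap} the series attached to the real function $\wt v_{y',t}$ is $G_{t,y'}(qz)$, where
\[
G_{t,y'}(z)=(q^{-2m'}tz)_{m'}\,\frac{(q^{2k+2m'}z/t)_\infty}{(z/t)_\infty},\qquad |z|<|t|.
\]
So Lemma \ref{lem:points} gives
\[
\langle\wt v_{y,t},\wt v_{y',t}\rangle=\sum_{l=0}^mh_{m,l}\,(q^{2l+2-2m'})_{m'}\,
\frac{(q^{2k+2m'+2l+2}/t^2)_\infty}{(q^{2l+2}/t^2)_\infty}.
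\]
The factor $(q^{2l+2-2m'})_{m'}$ vanishes for $l<m'$. Hence the sum is zero if $m<m'$. If $m=m'$, only the term $l=m$ survives, and it equals $1/\wt w_{k,t}(y)$.

If $f\in H_k$, then $q^{n(k-1)/2}f(n)$ is bounded, so $\hat f$ is holomorphic in the unit disc. Suppose that $f$ is orthogonal to every $\wt v_{y,t}$. As $h_{m,m}\neq0$, Lemma \ref{lem:points} gives $\hat f(q^{2m+1}/t)=0$ for all $m$, by induction. These points accumulate at $0$, so $f=0$.

(iii) For $|z|,|z'|<1$, formula \eqref{eq:int} with parameters $q^ks,q^k/s,z,z'$ says that
\[
\frac1{4\pi i}\int_\T G_{x,s}(z)G_{x,s}(z')w_{k,s}(x)\frac{dx}x=\frac{(q^{2k}zz')_\infty}{(zz')_\infty}.
\]
Expand the right-hand side by the first sum in \eqref{eq:sums} and compare coefficients.
\end{proof}

\section{Multivariate eigenfunctions}\label{sec:multi}

From now on $x_{N+1}=s$ and $y_0=t$. Define
\[
v_\bx(\bn)=\prod_{j=1}^Nv_{x_j,x_{j+1}}(n_j),\qquad
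\wt v_\by(\bn)=\prod_{j=1}^N\wt v_{y_j,y_{j-1}}(n_j),
\]
with $k=k_j$ in the $j$-th factor. Reflection interchanges $v_\bx$ and $\wt v_\by$ if we let it interchange $(x_1,\dots,x_{N+1})$ and $(y_N,\dots,y_0)$.

\subsection{Eigenvalue equations}\label{ss:eig}
By \eqref{eq:Zv} we have $Z_lv_\bx=(\mu_{x_l}-\mu_{x_{l+1}}K_l^2)v_\bx$. Hence the sum \eqref{eq:ZI} telescopes on $v_\bx$:
\begin{equation}\label{eq:tele}
Z^Iv_\bx=\big(\mu_{x_i}-\mu_{x_{j+1}}(K^I)^2\big)v_\bx,\qquad I=[i,j].
\end{equation}
Take $I=[N-j+1,N]$, use \eqref{eq:Du}, and then reflect. This gives
\begin{equation}\label{eq:eig}
\sfY^{(j)}_{s,u}D_uv_\bx=(\mu_{x_{N-j+1}}-\mu_s)D_uv_\bx,\qquad
\wt\sfY^{(j)}_{t,u}D_u\wt v_\by=(\mu_t-\mu_{y_j})D_u\wt v_\by.
\end{equation}

\subsection{Two representations on polynomials}\label{ss:rep}
For $f\in F_0$ put $\La f(\bx)=\langle f,v_\bx\rangle$ and $\wt\La f(\by)=\langle f,\wt v_\by\rangle$. In the lexicographic order, the leading term of $v_\bx(\bn)$ is a nonzero multiple of $\prod_j(x_j+x_j^{-1})^{n_j}$. So $\La:F_0\to\mathcal P$ is bijective, and by reflection so is $\wt\La$. We obtain two representations of $\U_q^{\otimes N}$ on $\mathcal P$,
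\[
\rho(X)=\La\,\pi(X)\,\La^{-1},\qquad \wt\rho(X)=\wt\La\,\pi(X)\,\wt\La^{-1}.
\]
For $\bnu\in\{-1,0,1\}^j$, let $\mathcal T_{\bnu}$ replace $x_i$ by $q^{2\nu_i}x_i$ for $i\le j$, and put
\[
V_{\bnu}(\bx)=\prod_{i=1}^jW_{k_i}(\nu_i,\nu_{i+1};x_i,x_{i+1}),\qquad\nu_{j+1}=0.
\]

\begin{proposition}\label{prop:R}
For $I=[1,j]$ we have $\rho\big((K^I)^{-2}\big)=\sum_{\bnu\in\{-1,0,1\}^j}V_{\bnu}(\bx)\mathcal T_{\bnu}$.
\end{proposition}
\begin{proof}
Apply the right-hand side to $v_\bx(\bn)$ and sum over $\nu_1$ first. Only the first factors of $V_{\bnu}$ and $\mathcal T_{\bnu}v_\bx$ involve $\nu_1$. By Lemma \ref{lem:shift} they sum to $q^{-k_1-2n_1}v_{x_1,x_2}(n_1)$, which does not depend on $\nu_2$. Summing over $\nu_2,\dots,\nu_j$ in turn, we arrive at $(K^I)^{-2}v_\bx(\bn)$. Now pair with $f\in F_0$ and use that $K^I$ is symmetric.
\end{proof}

\subsection{Orthogonality}
Let $\mathcal H$ be the space of functions on $\T^N$ that are invariant under each $x_j\mapsto x_j^{-1}$ and square integrable for the measure
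\[
\prod_{j=1}^Nw_{k_j,x_{j+1}}(x_j)\frac{dx_j}{4\pi i\,x_j}.
\]
Let $S$ be the set of points $\by$ with $y_j=tq^{-\kappa_j-2M_j}$ for some $\bm\in\N^N$. Equivalently, $y_j=y_{j-1}q^{-k_j-2m_j}$ for all $j$. On $S$ put $\wt w(\by)=\prod_j\wt w_{k_j,y_{j-1}}(y_j)$.

\begin{proposition}\label{prop:unitary}
The map $\La$ extends to a unitary operator $H\to\mathcal H$. The functions $\wt v_\by$, $\by\in S$, form an orthogonal basis of $H$ with squared norms $1/\wt w(\by)$. Equivalently, $\wt\La$ extends to a unitary operator $H\to\ell^2(S,\wt w)$.
\end{proposition}
\begin{proof}
Integrate $v_\bx(\bn)v_\bx(\bn')$ over $x_1,x_2,\dots,x_N$, in this order. By Proposition \ref{prop:uni}(iii) each step gives a constant, and the result is $\delta_{\bn,\bn'}/\om(\bn)$. So $\La$ is isometric. Its image $\mathcal P$ is dense by the Weierstrass theorem.

By Proposition \ref{prop:uni}(ii), $H$ is the orthogonal sum over $y_1$ of the spaces $\wt v_{y_1,t}\otimes H_{k_2}\otimes\dots\otimes H_{k_N}$. The second claim follows by induction on $N$, with $y_1$ in the role of $t$.
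\end{proof}

\section{The matrix elements: multivariate Askey-Wilson polynomials}\label{sec:main}

\begin{definition}
For $\bx\in\T^N$ and $\by\in S$ put
\begin{equation}\label{eq:P}
P(\bx,\by)=\langle D_u\wt v_\by,v_\bx\rangle=\sum_{\bn\in\N^N}u^{|\bn|}\om(\bn)\,\wt v_\by(\bn)\,v_\bx(\bn).
\end{equation}
\end{definition}
Since $v_\bx$ is real, this is the function $P_{\boldsymbol\beta}$ of \cite[Definition 6.1]{G}.

\begin{theorem}\label{thm:ident}
Let $\al_0=u$, $\al_j=uq^{\kappa_{j-1}+1}/t$ for $1\le j\le N+1$, and $\al_{N+2}=s$. The series \eqref{eq:P} converges absolutely, and
\begin{equation}\label{eq:ident}
P(\bx,\by)=\frac{(\al_{N+1}q^{2M_N}s^{\pm1})_\infty}{(\al_1x_1^{\pm1})_\infty}
\prod_{j=1}^N\frac{\big(-\al_0^2q^{-2M_{j-1}}/\al_j\big)^{m_j}q^{-m_j(m_j-1)}}{(\al_{j+1}^2/\al_j^2)_{m_j}}
\;P_N(\bm;\bx;\bal).
\end{equation}
\end{theorem}
\begin{proof}
The series is a product of $N$ univariate pairings. Evaluate the $j$-th by Proposition \ref{prop:uni}(i), with $(x,s,y,t)=(x_j,x_{j+1},y_j,y_{j-1})$. We have $qu/y_{j-1}=\al_jq^{2M_{j-1}}$ and $q^{k_j}=\al_{j+1}/\al_j$. So the polynomial factors are those of \eqref{eq:GR}, and the constants are those of \eqref{eq:ident}. The remaining product $\prod_j\phi(x_{j+1},qu/y_j)/\phi(x_j,qu/y_{j-1})$ telescopes.
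\end{proof}

The same proof works for any $\bx$ with nonzero coordinates, provided $|u|$ is small enough. We use \eqref{eq:ident} to regard $P$ as a meromorphic function of $\bx$ and $u$.

\begin{theorem}\label{thm:orth}
The functions $P(\,\cdot\,,\by)$, $\by\in S$, form an orthogonal basis of $\mathcal H$ with squared norms $1/\wt w(\by)$.
\end{theorem}
\begin{proof}
The partial sums of \eqref{eq:P} converge pointwise to $P(\,\cdot\,,\by)$, and in $\mathcal H$ to $\La D_u\wt v_\by$. So these two functions agree. Now apply Proposition \ref{prop:unitary} and the unitarity of $D_u$.
\end{proof}

For the difference equations in $\bx$, put $b_\nu(x)=\gamma_u\mu_x+\gamma_{1/u}\mu_{q^{2\nu}x}-\mu_t$. Explicitly,
\[
b_0(x)=\sigma\mu_x-\mu_t,\qquad b_\eps(x)=\mu_{qx^\eps/u}-\mu_t\quad(\eps=\pm1).
\]

\begin{theorem}\label{thm:x}
For $j=1,\dots,N$, the operator $\rho(\wt\sfY^{(j)}_{t,u})$ equals
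\[
L_j=\sum_{\bnu\in\{-1,0,1\}^j}b_{\nu_1}(x_1)V_{\bnu}(\bx)\,\mathcal T_{\bnu}+\mu_t-\sigma\mu_{x_{j+1}}.
\]
For $\by\in S$ we have $L_jP(\,\cdot\,,\by)=(\mu_t-\mu_{y_j})P(\,\cdot\,,\by)$, as meromorphic functions of $\bx$.
\end{theorem}
\begin{proof}
Let $I=[1,j]$, and let $R=\rho((K^I)^{-2})$ be the operator of Proposition \ref{prop:R}. Since $Z^I$ and $K^I$ are symmetric, \eqref{eq:tele} gives $\rho(Z^I)=\mu_{x_1}-\mu_{x_{j+1}}R^{-1}$. The operator $R$ does not shift $x_{j+1}$. So \eqref{eq:interp} yields
\[
\rho(\wt\sfY^{(j)}_{t,u})=\gamma_u\,\mu_{x_1}R+\gamma_{1/u}\,R\,\mu_{x_1}-\sigma\mu_{x_{j+1}}-\mu_t(R-1)=L_j.
\]

Now regard $u$ as an indeterminate, and let $\by$ be arbitrary. Then $D_u\wt v_\by$ is a formal power series in $u$ with coefficients in $F_0$. Applying $\La$ coefficientwise gives the formal series \eqref{eq:P}. Both sides of $L_j\La=\La\wt\sfY^{(j)}_{t,u}$ are Laurent polynomials in $u$, so this identity can be applied to $D_u\wt v_\by$. By \eqref{eq:eig},
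\begin{equation}\label{eq:formal}
L_jP=\La\,\wt\sfY^{(j)}_{t,u}D_u\wt v_\by=(\mu_t-\mu_{y_j})P
\end{equation}
as formal Laurent series in $u$, for all $\bx$ outside the poles of the $V_{\bnu}$. If $\by\in S$, the finitely many series in \eqref{eq:formal} converge for small $|u|$ to the meromorphic functions given by \eqref{eq:ident}. The identity extends to all $u$ by analytic continuation.
\end{proof}

For the equations in $\by$, let $\wt W_k$ be $W_k$ with $q$ replaced by $q^{-1}$. For $\bet=(\eta_{N-j+1},\dots,\eta_N)\in\{-1,0,1\}^j$, let $\wt{\mathcal T}_{\bet}$ replace $y_i$ by $q^{-2\eta_i}y_i$ for $i>N-j$. Put $\eta_{N-j}=0$ and
\begin{gather*}
\wt V_{\bet}(\by)=\prod_{i=N-j+1}^N\wt W_{k_i}(\eta_i,\eta_{i-1};y_i,y_{i-1}),\\
\wt b_0(y)=\mu_s-\sigma\mu_y,\qquad \wt b_\eps(y)=\mu_s-\mu_{y^\eps/(qu)}\quad(\eps=\pm1).
\end{gather*}

\begin{theorem}\label{thm:y}
For $j=1,\dots,N$, the operator $\wt\rho(\sfY^{(j)}_{s,u})$ equals
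\[
\wt L_j=\sum_{\bet\in\{-1,0,1\}^j}\wt b_{\eta_N}(y_N)\wt V_{\bet}(\by)\,\wt{\mathcal T}_{\bet}-\mu_s+\sigma\mu_{y_{N-j}}.
\]
Its coefficients are finite on $S$, and $\wt V_{\bet}(\by)=0$ whenever $\wt{\mathcal T}_{\bet}$ moves $\by\in S$ out of $S$. For $\bx\in\T^N$ we have $\wt L_jP(\bx,\,\cdot\,)=(\mu_{x_{N-j+1}}-\mu_s)P(\bx,\,\cdot\,)$ on $S$.
\end{theorem}
\begin{proof}
The proof of Theorem \ref{thm:x} is algebraic up to and including \eqref{eq:formal}, so we may reflect it. Reflection fixes the formal series \eqref{eq:P} and turns $L_j$ into $\wt L_j$. This proves the operator identity, and the eigenvalue equation as an identity of formal series in $u$.

Let $\by\in S$. Since $|y_i|>q^{-1}$ for $i\ge1$, no denominator vanishes. The shift $\wt{\mathcal T}_{\bet}$ replaces $m_i$ by $m_i+\eta_i-\eta_{i-1}$ for $i>N-j$. So it leaves $S$ only if $\eta_{i-1}-\eta_i>m_i$ for some $i$. By \eqref{eq:W}, $W_k(\nu,\nu';x,s)$ contains the factor $(q^ks/x;q^2)_{\nu'-\nu}$ when $\nu'>\nu$. Hence $\wt V_{\bet}(\by)$ then contains the factor $(q^{2m_i};q^{-2})_{\eta_{i-1}-\eta_i}$, which is zero. Thus only points of $S$ occur in the formal identity. For these points the series converge absolutely at $u\in\T$, by Theorem \ref{thm:ident}.
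\end{proof}

The operators $L_1,\dots,L_N$ commute on $\mathcal P$, and so do $\wt L_1,\dots,\wt L_N$, since they represent commuting elements.

\begin{remark}
Writing $b_\nu(x)=\sigma\mu_{q^{2\nu}x}-\gamma_u(\mu_{q^{2\nu}x}-\mu_x)-\mu_t$ shows that $L_j$ is exactly the operator of \cite[Theorem 6.5]{G}. With $\nu_i=\eta_{N-i+1}$, the operator $\wt L_j$ is that of \cite[Theorem 6.6]{G}. In the latter statement $\nu_N$ has to be read as $\nu_1$, and the shift as $\hat{\mathcal T}_{-\bnu}$, in agreement with the univariate case \cite[Proposition 4.5]{G}.
\end{remark}

\begin{remark}
Iliev's equations follow on removing the factor $1/\phi(x_1,\al_1)$ from \eqref{eq:ident}. Put $\chi(z)=(1-\al_1z)(1-\al_1z/\al_0^2)$. Then
\[
b_\nu(x)\,\frac{\phi(x,\al_1)}{\phi(q^{2\nu}x,\al_1)}=-\frac t{q^{-1}-q}\,\{\chi,\psi_\nu(x;z)\},
\]
so Theorem \ref{thm:x} becomes
\[
\Big(\sum_{\bnu}\{\chi,\psi_{\nu_1}(x_1;z)\}\,V_{\bnu}(\bx)\,\mathcal T_{\bnu}
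+\frac\sigma t\,(x_{j+1}+x_{j+1}^{-1})\Big)P_N=\frac{y_j+y_j^{-1}}t\,P_N.
\]
The coefficient of $\mathcal T_{\bnu}$ is $q^{-\kappa_j}$ times the coefficient $C_\nu$ of \cite[(4.4)]{Il}, taken in base $q^2$ and in $j$ variables. Every factor in Iliev's product formula is thus a value of the form $\{\cdot,\cdot\}$.
\end{remark}

\end{document}
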